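\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Almost periodicity for mKdV by interpolation]{Almost periodicity for the defocusing mKdV equation by Lagrange interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
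We give an elementary proof of the theorem of Li and Luki\'c on existence, uniqueness and spacetime almost periodicity for the defocusing mKdV equation under Craig-type conditions on the Dirac spectrum. Lagrange interpolation bounds the inverse of the finite gap Abel map independently of the number of gaps, and the Arzel\`a--Ascoli theorem then produces the solution as a function of a linear flow on a torus. Uniqueness follows from a weighted energy estimate. The proof uses no function theory on infinitely connected domains, and it works under weaker conditions on the gaps.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Main Results}

The subject of this paper is the initial value problem for the complex defocusing modified KdV (mKdV) equation,
\begin{align}
\partial_t u&=-u'''+6|u|^2u', \label{eqn:mKdV}\\
u(x,0)&=\varphi(x), \label{eqn:data}
\end{align}
where a prime denotes $\partial_x$ and $\varphi:\R\to\C$ is bounded, but need not decay or be periodic. Equation \eqref{eqn:mKdV} is the third flow of the AKNS hierarchy. Its finite gap solutions are quasiperiodic in $(x,t)$, because the Abel map turns the motion of the Dirichlet eigenvalues into a linear flow \cite{DMN,GH03}.

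Deift \cite{Deift} asked, for the KdV equation, whether almost periodic data always evolve almost periodically in time. This holds for smooth periodic data by McKean--Trubowitz \cite{MT}, and for large classes of reflectionless data by Binder--Damanik--Goldstein--Luki\'c \cite{BDGL} and Eichinger--VandenBoom--Yuditskii \cite{EVY}. Without spectral hypotheses, almost periodicity can be lost \cite{CKV}. In the AKNS hierarchy, positive answers were given by Fillman--Li--Luki\'c--Zhou \cite{FLLZ} for the defocusing NLS equation and by Li--Luki\'c \cite{LL} for \eqref{eqn:mKdV}. Our aim is a short proof of the last result.

The Lax operator of \eqref{eqn:mKdV} is
\[
\Lambda_\varphi=\begin{bmatrix}i&0\\0&-i\end{bmatrix}\frac{d}{dx}+\begin{bmatrix}0&\varphi\\ \overline\varphi&0\end{bmatrix}.
\]
Write its spectrum as $\sE=\R\setminus\bigcup_{j\in J}G_j$, with gaps $G_j=(a_j,b_j)$ labelled $j=0,1,\dots$, and put
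\[
\gamma_j=b_j-a_j,\qquad \eta_{jk}=\dist(G_j,G_k),\qquad
C_j=\sup_{\lambda\in G_j}\prod_{l\ne j}\Big(1+\frac{\gamma_l}{\dist(\lambda,G_l)}\Big)^{1/2}.
\]
These are the quantities of \cite{LL}, where the following \emph{Craig-type conditions} (compare \cite{Craig}) are imposed:
\begin{align}
&\sup_{j}C_j^2(1+\eta_{0j}^3)\sum_{l\ne j}\frac{\gamma_j^{1/2}\gamma_l^{1/2}}{\eta_{jl}}<\infty,\label{eqn:craig1}\\
&\sum_jC_j^2\gamma_j^{1/2}(1+\eta_{0j}^2)<\infty.\label{eqn:craig2}
\end{align}

\begin{theorem}[Li--Luki\'c {\cite[Theorem 1.1]{LL}}]\label{thm:main}
Let $\varphi$ be uniformly almost periodic, and let $\Lambda_\varphi$ have purely absolutely continuous spectrum $\sE$ satisfying \eqref{eqn:craig1} and \eqref{eqn:craig2}. Then there are a continuous $\cM:\T^\infty\times\T\to\C$, vectors $\zeta,\eta,\eta^{(1)}\in\R^\infty$ and numbers $\zeta',\vartheta_0,\vartheta_1\in\R$ for which
\[
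u(x,t)=\cM(\zeta+x\eta+t\eta^{(1)},\ \zeta'+\vartheta_0x+\vartheta_1t)
\]
is a classical solution of \eqref{eqn:mKdV}, \eqref{eqn:data}. In particular, $u$ is almost periodic in $(x,t)$. It coincides with every classical solution $\tilde u$ of \eqref{eqn:mKdV}, \eqref{eqn:data} on $\R\times[0,T]$ such that
\begin{equation}\label{eqn:bounded}
\tilde u,\ \tilde u',\ \tilde u''\in L^\infty(\R\times[0,T]).
\end{equation}
\end{theorem}

Absolutely continuous spectrum is meant as in \cite{BLY1}: it is the set where one of the half-line Weyl functions has a nonreal boundary value, and the hypothesis says that this set fills $\sE$ up to Lebesgue measure zero. This is also how the hypothesis is used in \cite[Section 3]{LL}. Together with almost periodicity, it serves only to make $\Lambda_\varphi$ reflectionless (Lemma~\ref{lem:BLY}).

We deduce Theorem~\ref{thm:main} from two somewhat stronger statements.

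\begin{theorem}\label{thm:exist}
Let $\varphi\in L^\infty(\R)$, and let $\Lambda_\varphi$ be reflectionless on its spectrum $\sE$. Assume that
\begin{align}
&\sum_jC_j\gamma_j(1+\eta_{0j})^3<\infty,\label{eqn:H1}\\
&\sum_{j\ne k}\frac{C_j\gamma_j}{\eta_{jk}}<\infty\quad\text{for each fixed }k.\label{eqn:H2}
\end{align}
Then there are a continuous $\cM:\T^J\to\C$, a point $\zeta\in\T^J$ and vectors $\omega,\tilde\omega\in\R^J$ such that $u(x,t)=\cM(\zeta+x\omega+t\tilde\omega)$ is a classical solution of \eqref{eqn:mKdV} with $u(\cdot,0)=\varphi$ a.e. The functions $u,u',u'',u'''$ are bounded on $\R^2$.
\end{theorem}

Here $\T=\R/2\pi\Z$, and $\T^J$ has the product topology.

\begin{proposition}\label{prop:unique}
Two classical solutions of \eqref{eqn:mKdV} on $\R\times[0,T]$ that satisfy \eqref{eqn:bounded} and agree at $t=0$ are equal.
\end{proposition}

There are two earlier proofs of Theorem~\ref{thm:main}. The one in \cite{LL} follows the Weyl solutions in time and proves Lipschitz bounds for infinite systems of Dubrovin equations. It then invokes the theorem that the generalized Abel map of a homogeneous set is a homeomorphism \cite{SY97,BLY2}, which rests on Hardy spaces in Widom domains and the Direct Cauchy Theorem. Zhang \cite{Zhang} treats the whole hierarchy, for all homogeneous spectra with a gap moment condition; we do not claim that generality. His proof uses Green potentials, a Fredholm system of Toeplitz equations and, again, the Direct Cauchy Theorem.

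We need none of these tools. Their place is taken by one estimate, Proposition~\ref{prop:inverse}: if $Y$ is the inverse Abel map for the first $N$ gaps, then
\[
\Big|\frac{\partial Y_k}{\partial\theta_k}\Big|\le C_k^2,\qquad
\Big|\frac{\partial Y_k}{\partial\theta_j}\Big|\le C_k\frac{C_j\gamma_j}{\eta_{jk}}\quad(j\ne k),
\]
whatever $N$ is. By \eqref{eqn:H2} these maps are equicontinuous, and that is enough to pass to the limit.

The other ingredients are old. The polynomial Lax matrices and the linearization in Lemma~\ref{lem:linear} go back to Jacobi and Dubrovin \cite{Mumford,DMN,GH03}. Levitan \cite{Lev82,Lev83} already obtained almost periodicity from Jacobi inversion and finite gap approximation, for Schr\"odinger operators with rapidly shrinking gaps. Lemma~\ref{lem:divisor} is the usual description of reflectionless Weyl functions \cite{Craig,SY97}, combined with spectral averaging \cite{SW}. The slowly varying weight in the proof of Proposition~\ref{prop:unique} is borrowed from Chapouto--Killip--Vi\c{s}an \cite{CKV}. Apart from textbook analysis, we quote only Lemma~\ref{lem:BLY} and the standard facts (W1)--(W3) below.

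\emph{Outline of the paper:} Section~\ref{sec:weyl} assigns Dirichlet data to $\varphi$. Section~\ref{sec:finite} constructs the finite gap flows, and Section~\ref{sec:abel} proves the estimate on the inverse Abel map. The three statements above are proved in Section~\ref{sec:proof}. Appendix~\ref{sec:AKNS} recovers \eqref{eqn:mKdV} from the Lax equations. Conditions \eqref{eqn:H1} and \eqref{eqn:H2} are assumed throughout Sections~\ref{sec:weyl}--\ref{sec:abel}.

\section{Weyl Functions and Dirichlet Data}\label{sec:weyl}

The substitution $\psi=(v_1+iv_2,\,v_1-iv_2)^\top$ turns $\Lambda_\varphi\psi=z\psi$ into
\begin{equation}\label{eqn:dirac}
v'=\big(zK_0+S(\varphi)\big)v,\qquad
K_0=\begin{bmatrix}0&1\\-1&0\end{bmatrix},\quad
S(w)=\begin{bmatrix}-\Im w&\Re w\\ \Re w&\Im w\end{bmatrix}.
\end{equation}
For $z\in\C_+$, let $v^\pm$ be a nontrivial solution that is square integrable at $\pm\infty$; it is unique up to a factor. The Weyl functions $m_\pm$ and the Schur functions $s_\pm$ are given by
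\[
m_\pm=\pm\frac{v_2^\pm(0)}{v_1^\pm(0)}=i\,\frac{1-s_\pm}{1+s_\pm}.
\]
For $\varphi\in L^\infty(\R)$ the following facts are standard; see \cite{CG}.
\begin{enumerate}
\item[(W1)] $m_\pm$ are Herglotz functions, and $m_\pm(i\tau)\to i$ as $\tau\to+\infty$.
\item[(W2)] The diagonal entries $-1/(m_++m_-)$ and $m_+m_-/(m_++m_-)$ of the Weyl matrix continue analytically, with real values, across $\R\setminus\sE$.
\item[(W3)] (Borg--Marchenko theorem.) The pair $m_\pm$ determines $\varphi$ a.e.
\end{enumerate}
The operator is \emph{reflectionless} on a set if $s_-(\xi+i0)=\overline{s_+(\xi+i0)}$, or equivalently $m_-(\xi+i0)=-\overline{m_+(\xi+i0)}$, for a.e.\ $\xi$ in that set. We use the following version of Remling's theorem.

\begin{lemma}[{\cite[Section 1]{BLY1}}]\label{lem:BLY}
If $\varphi$ is uniformly almost periodic, then $\Lambda_\varphi$ is reflectionless on its absolutely continuous spectrum $\{\xi:|s_+(\xi+i0)|<1\}\cup\{\xi:|s_-(\xi+i0)|<1\}$.
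\end{lemma}

Let $r_j(z)=\sqrt{(z-a_j)(z-b_j)}$ be the branch on $\C\setminus\overline{G_j}$ with $r_j(z)\sim z$ at infinity, and let $\lambda_j(s)=\frac12(a_j+b_j-\gamma_j\cos s)$. For $y\in\T^J$ put
\begin{equation}\label{eqn:mu}
\mu_j=\lambda_j(y_j),\qquad W_j=\prod_{l\ne j}\frac{r_l(\mu_j)}{\mu_j-\mu_l},\qquad \rho_j=\frac{\gamma_j}2W_j\sin y_j,
\end{equation}
\begin{equation}\label{eqn:m}
m_\pm(z;y)=i\prod_j\frac{r_j(z)}{z-\mu_j}\mp\sum_j\frac{\rho_j}{z-\mu_j},\qquad z\in\C_+.
\end{equation}
If $\lambda\in\overline{G_j}$ and $l\ne j$, then $(\lambda-\mu_l)/r_l(\lambda)$ lies between the two numbers $(1+\gamma_l/\dist(\lambda,G_l))^{\pm1/2}$. Therefore
\begin{equation}\label{eqn:prod}
C_j^{-1}\le\prod_{l\in I}\frac{\lambda-\mu_l}{r_l(\lambda)}\le C_j\qquad\text{for }\lambda\in\overline{G_j},\ I\subset J\setminus\{j\}.
\end{equation}
These products converge uniformly, since $\sum_{l\ne j}\gamma_l/\eta_{jl}<\infty$ by \eqref{eqn:H2}. In particular, $0<W_j\le C_j$ and $|\rho_j|\le C_j\gamma_j$. Moreover,
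\begin{equation}\label{eqn:log}
\log\frac{r_j(z)}{z-\mu_j}=\frac12\int_{a_j}^{\mu_j}\frac{d\lambda}{z-\lambda}-\frac12\int_{\mu_j}^{b_j}\frac{d\lambda}{z-\lambda}
\end{equation}
has modulus at most $\gamma_j/\Im z$. So, by \eqref{eqn:H1}, the product and the sum in \eqref{eqn:m} converge uniformly in $y$, and
\begin{equation}\label{eqn:asymp}
m_\pm(i\tau;y)\to i\quad\text{as }\tau\to+\infty,\text{ uniformly in }y.
\end{equation}

\begin{lemma}\label{lem:divisor}
If $\Lambda_\varphi$ is reflectionless on its spectrum $\sE$, then there are $\beta\in\R$ and $y^*\in\T^J$ such that the Weyl functions of $e^{i\beta}\varphi$ are $m_\pm(z;y^*)$.
\end{lemma}

\begin{proof}
Almost everywhere on $\sE$ we have $m_++m_-=2i\Im m_\pm$, and boundary values of a Herglotz function are a.e.\ nonzero. Hence $|s_\pm(\xi+i0)|<1$ for all $\xi\in\sE$ outside a Borel null set $Z$.

Replacing $\varphi$ by $e^{i\beta}\varphi$ multiplies $s_\pm$ by $e^{\pm i\beta}$, and it preserves the spectrum and the reflectionless property. Let $\nu_\pm^\beta$ be the Herglotz measures of the resulting Weyl functions $m_\pm^\beta$. By the mean value property, the average of $m_\pm^\beta(z)$ over $\beta\in\T$ is $i$, so the average of $\nu_\pm^\beta$ is $d\xi/\pi$. We may therefore fix $\beta$ with $\nu_\pm^\beta(Z)=0$, and we drop it from the notation. The singular part of $\nu_\pm$ is carried by the set where $\Im m_\pm(\xi+i0)=\infty$, which misses $\sE\setminus Z$. Thus $\nu_\pm$ are absolutely continuous on $\sE$. Their densities agree there, so $\nu_+=\nu_-$ on $\sE$.

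Let $h=(m_++m_-)/2$. Then $\arg h(\xi+i0)=\pi/2$ a.e.\ on $\sE$. By (W2), the Herglotz function $-1/h$ is real and strictly increasing on each gap. So there is $\mu_j\in\overline{G_j}$ such that $\arg h=0$ on $(a_j,\mu_j)$ and $\arg h=\pi$ on $(\mu_j,b_j)$. The exponential Herglotz representation, \eqref{eqn:log} and (W1) give
\[
h(z)=i\prod_j\frac{r_j(z)}{z-\mu_j}.
\]
The points $\mu_j$ determine $y_j^*$ up to sign, and hence they determine $|\rho_j|$. Computing the residues of $h$, we find that $\nu_++\nu_-=\sum_j2|\rho_j|\delta_{\mu_j}$ on $\R\setminus\sE$; note that $\rho_j=0$ if $\mu_j$ is a gap edge. By (W2), $m_+$ and $m_-$ cannot both have a pole at $\mu_j\in G_j$. Choose $\sin y_j^*>0$ if the pole belongs to $m_+$, and $\sin y_j^*<0$ if it belongs to $m_-$. Then $\nu_+-\nu_-=\sum_j2\rho_j\delta_{\mu_j}$ on all of $\R$, so
\[
m_+(z)-m_-(z)+\sum_j\frac{2\rho_j}{z-\mu_j}
\]
is an affine function of $z$. It tends to $0$ along the imaginary axis, so it vanishes.
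\end{proof}

\section{Finite Gap Solutions and Dubrovin Vector Fields}\label{sec:finite}

We now keep only the gaps $G_0,\dots,G_{N-1}$. All sums and products, including those in \eqref{eqn:mu} and \eqref{eqn:m}, are restricted to these gaps, and a superscript $N$ is added when $N$ varies. The bounds \eqref{eqn:prod} remain valid with the same constants $C_j$. For $y\in\T^N$, put $r=\prod_jr_j$ and
\[
F=\prod_j(z-\mu_j),\qquad P=F\sum_j\frac{\rho_j}{z-\mu_j},\qquad H=-\frac{r^2+P^2}{F},\qquad
L=\begin{bmatrix}P&F\\H&-P\end{bmatrix}.
\]
With $g_j=\prod_{l\ne j}r_l$ and $F_z=\partial_zF$, we have
\begin{equation}\label{eqn:values}
F_z(\mu_j)W_j=g_j(\mu_j),\qquad P(\mu_j)=F_z(\mu_j)\rho_j=\frac{\gamma_j}2g_j(\mu_j)\sin y_j.
\end{equation}
It follows that $r^2+P^2$ vanishes at each $\mu_j$. So $L=z^NK_0+O(z^{N-1})$ is a real polynomial matrix, smooth in $y$, with $\det L=r^2$. Expand at infinity:
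\[
K=L/r=\sum_{n\ge0}K_nz^{-n}.
\]
Since $\det K=1$, the matrix $K_1$ is symmetric, so $K_1=S(q)$ for a function $q:\T^N\to\C$. For $n=1,3$, let $V_n$ be the polynomial part of $z^nK$ and let $p_n$ be its upper right entry. In particular, $V_1=zK_0+S(q)$. The Dubrovin vector fields on $\T^N$ are
\[
X_n=\sum_j2p_n(\mu_j)W_j\frac{\partial}{\partial y_j}.
\]

\begin{lemma}\label{lem:lax}
$X_nL=[V_n,L]$.
\end{lemma}

\begin{proof}
Since $[V_n,L]=[V_n-z^nK,L]=O(z^{N-1})$, the matrix $D=X_nL-[V_n,L]$ is a traceless polynomial of degree less than $N$. At $z=\mu_j$, the upper right entry of $[V_n,L]$ equals $-2p_n(\mu_j)P(\mu_j)$. By \eqref{eqn:values}, so does $(X_nF)(\mu_j)=-F_z(\mu_j)X_n\mu_j$. Thus $D_{12}$ has $N$ zeros, and $D_{12}=0$.

Next, $\tr L^2=-2r^2$ does not depend on $y$, so $0=\tr(LD)=2PD_{11}+FD_{21}$. If $\sin y_j\ne0$ for all $j$, then $P(\mu_j)\neq0$ for all $j$. Hence $D_{11}$ has $N$ zeros, and $D_{11}=D_{21}=0$. Such $y$ are dense, so $D=0$ everywhere.
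\end{proof}

The next lemma is the classical AKNS recursion, which we carry out in Appendix~\ref{sec:AKNS}.

\begin{lemma}\label{lem:mKdV}
Let $y:\R^2\to\T^N$ satisfy $\partial_xy=X_1(y)$ and $\partial_ty=4X_3(y)$. Then $u=q(y)$ solves \eqref{eqn:mKdV}. Each of $u,u',u'',u''',\partial_tu$ is a polynomial, independent of $N$, in the entries of $K_1(y),\dots,K_4(y)$.
\end{lemma}

We regard functions on $\T^N$ as functions on $\T^J$ that depend on the first $N$ coordinates.

\begin{lemma}\label{lem:conv}
As $N\to\infty$, the matrices $K_1^N,\dots,K_4^N$ converge uniformly on $\T^J$. For each $z\in\C_+$, also $m_\pm^N(z;y)\to m_\pm(z;y)$ uniformly in $y$.
\end{lemma}

\begin{proof}
Put $\Phi=F/r$ and $\Psi=P/F$. The entries of $K$ are $\pm\Phi\Psi$, $\Phi$ and $-\Phi^{-1}-\Phi\Psi^2$, and
\[
\log\Phi=\sum_{n\ge1}\frac{z^{-n}}{2n}\sum_{j<N}(a_j^n+b_j^n-2\mu_j^n),\qquad
\Psi=\sum_{n\ge1}z^{-n}\sum_{j<N}\rho_j^N\mu_j^{n-1}.
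\]
So the entries of $K_1,\dots,K_4$ are fixed polynomials in the inner sums with $n\le4$. The $j$th terms of those sums are bounded by a constant times $C_j\gamma_j(1+\eta_{0j})^3$, and $\rho_j^N\to\rho_j$ uniformly for each $j$. By \eqref{eqn:H1}, the sums converge uniformly. The same argument, with \eqref{eqn:log}, applies to $m_\pm^N$.
\end{proof}

\section{The Abel Map and Its Inverse}\label{sec:abel}

We still work with $N$ gaps. For a real polynomial $f$ of degree less than $N$, define its periods by
\[
\langle f\rangle_j=\frac1{2\pi}\int_0^{2\pi}\frac{f}{g_j}\big(\lambda_j(s)\big)\,ds,\qquad j<N.
\]
The function $g_j$ is real and has no zeros on $\overline{G_j}$. If all periods of $f$ vanish, then $f$ has a zero in each of the $N$ gaps, so $f=0$. Hence there is a basis $f_0,\dots,f_{N-1}$ of these polynomials with $\langle f_k\rangle_j=\delta_{jk}$, and $f=\sum_k\langle f\rangle_kf_k$ for every $f$. The Abel map $\cA:\R^N\to\R^N$ is defined by
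\[
\cA_k(y)=\sum_j\int_0^{y_j}\frac{f_k}{g_j}\big(\lambda_j(s)\big)\,ds.
\]
By the normalization, $\cA(y)-y$ is $2\pi$-periodic in each variable. By \eqref{eqn:values},
\begin{equation}\label{eqn:dA}
\sum_k\langle f\rangle_k\,d\cA_k=\sum_j\frac{f(\mu_j)}{F_z(\mu_j)}\,\frac{dy_j}{W_j}\qquad\text{whenever }\deg f<N.
\end{equation}

\begin{lemma}\label{lem:linear}
The functions $X_n\cA_k$ are constant.
\end{lemma}

\begin{proof}
By \eqref{eqn:dA}, $X_n\cA_k$ is the sum of the residues of the rational function $2f_kp_n/F$, that is, its coefficient of $z^{-1}$ at infinity. Since $p_n=z^nF/r+O(z^{-1})$ and $f_k/F=O(z^{-1})$, this is also the coefficient of $z^{-1}$ in $2z^nf_k/r$, which does not involve $y$.
\end{proof}

\begin{proposition}\label{prop:inverse}
The map $\cA$ is a diffeomorphism of $\R^N$, and its inverse $Y=Y(\theta)$ satisfies
\[
\Big|\frac{\partial Y_k}{\partial\theta_j}\Big|\le B_{kj},\qquad\text{where}\quad B_{kk}=C_k^2,\quad B_{kj}=C_k\frac{C_j\gamma_j}{\eta_{jk}}\ \ (j\ne k).
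\]
\end{proposition}

\begin{proof}
Fix $y$ and $k$, and take the Lagrange polynomial $f(z)=\prod_{l\ne k}(z-\mu_l)$ in \eqref{eqn:dA}. At the point $y$, only one term on the right survives, and we get
\begin{equation}\label{eqn:inverse}
dy_k=W_k\sum_j\langle f\rangle_j\,d\cA_j.
\end{equation}
This holds for every $k$, so $d\cA$ is invertible. As $\cA(y)-y$ is bounded, $\cA$ is a proper local diffeomorphism of $\R^N$. It is therefore a covering, and hence a diffeomorphism.

By \eqref{eqn:inverse}, $\partial Y_k/\partial\theta_j=W_k\langle f\rangle_j$. By \eqref{eqn:prod}, $W_k\le C_k$, and $|f/g_k|\le C_k$ on $\overline{G_k}$. For $j\ne k$ and $\lambda\in\overline{G_j}$,
\[
\Big|\frac{f(\lambda)}{g_j(\lambda)}\Big|=\frac{|\lambda-\mu_j|}{|r_k(\lambda)|}\prod_{l\ne j,k}\frac{\lambda-\mu_l}{r_l(\lambda)}\le\frac{\gamma_j}{\eta_{jk}}\,C_j.\qedhere
\]
\end{proof}

The maps $\cA$ and $Y$ descend to $\T^N$. Extend them to maps $\cA^N,Y^N$ of $\T^J$ that act as the identity on the coordinates $j\ge N$. Then, for all $N$ and $k$,
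\[
\dist\big(Y_k^N(\theta),Y_k^N(\tilde\theta)\big)\le\sum_{j\in J}B_{kj}\dist(\theta_j,\tilde\theta_j),
\]
and $\sum_jB_{kj}<\infty$ by \eqref{eqn:H2}. Thus \emph{the maps $Y^N$ form an equicontinuous family on the compact metrizable space $\T^J$}.

\section{Proof of Main Theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
We treat infinite $J$; if $J$ is finite, take $N=\sharp J$ and omit the limits. Let $\beta$ and $y^*$ be given by Lemma~\ref{lem:divisor}. Equation \eqref{eqn:mKdV} is invariant under $u\mapsto e^{i\beta}u$, so we may assume that $\beta=0$.

\emph{The solution.} Let $\omega_k^N=X_1\cA_k$ and $\tilde\omega_k^N=4X_3\cA_k$ for $k<N$, and let both be zero for $k\ge N$. They are constants by Lemma~\ref{lem:linear}. Put $\zeta^N=\cA^N(y^*)$ and
\[
y^N(x,t)=Y^N(\zeta^N+x\omega^N+t\tilde\omega^N).
\]
Then $y^N(0,0)=y^*$, and the first $N$ coordinates of $y^N$ satisfy $\partial_xy=X_1(y)$ and $\partial_ty=4X_3(y)$. By Lemma~\ref{lem:mKdV}, $u^N=q^N(y^N)$ solves \eqref{eqn:mKdV}.

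Since $Y(\theta)-\theta$ is bounded on $\R^N$, the numbers $\omega_k^N$ and $\tilde\omega_k^N$ are the mean values of $\partial_xy_k^N$ and $\partial_ty_k^N$ along the coordinate axes. We have $|X_ny_k|\le2C_k|p_n(\mu_k)|$, and the coefficients of $p_n$ are bounded uniformly in $N$ and $y$ by Lemma~\ref{lem:conv}. Hence $\omega_k^N$ and $\tilde\omega_k^N$ are bounded in $N$ for each $k$.

By the Arzel\`a--Ascoli theorem and a diagonal argument, along a subsequence $Y^N$ converges uniformly to a continuous map $Y^\infty$, while $\zeta^N,\omega^N,\tilde\omega^N$ converge coordinatewise to some $\zeta,\omega,\tilde\omega$. Then
\[
y^N(x,t)\to y(x,t):=Y^\infty(\zeta+x\omega+t\tilde\omega)
\]
locally uniformly on $\R^2$. By Lemmas~\ref{lem:mKdV} and~\ref{lem:conv}, the functions $u^N$, their first three $x$-derivatives and $\partial_tu^N$ are uniformly bounded and converge locally uniformly. Let $q^\infty=\lim q^N$ and $\cM=q^\infty\circ Y^\infty$. Then $\cM$ is continuous, and
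\[
u(x,t)=\lim u^N(x,t)=\cM(\zeta+x\omega+t\tilde\omega)
\]
is a classical solution of \eqref{eqn:mKdV} with $u,u',u'',u'''$ bounded.

\emph{The initial value.} Set $t=0$ and fix $z\in\C_+$. Since $\pm m_\pm^N=(\pm ir-P)/F$, the vector $(1,\pm m_\pm^N)^\top$ spans the eigenspace of $L$ for the eigenvalue $\pm ir$. By Lemma~\ref{lem:lax}, $\partial_xL=[zK_0+S(u^N),L]$ along $y^N$. So a solution of \eqref{eqn:dirac} with potential $u^N$ that starts in this eigenspace stays in it, and the first row of \eqref{eqn:dirac} then determines the solution. Letting $N\to\infty$ in the integral form of \eqref{eqn:dirac}, we find that
\[
v^\pm(x)=\exp\Big(\int_0^x\big[-\Im u\pm(z+\Re u)\,m_\pm(z;y(s,0))\big]\,ds\Big)
\begin{bmatrix}1\\ \pm m_\pm(z;y(x,0))\end{bmatrix}
\]
solves \eqref{eqn:dirac} with potential $u(\cdot,0)$.

Take $z=i\tau$ with $\tau$ large. By \eqref{eqn:asymp}, the integrand is $\mp\tau(1+o(1))$ uniformly in $s$, so $v^\pm$ decays exponentially at $\pm\infty$. Since $y(0,0)=y^*$, the Weyl functions of $u(\cdot,0)$ equal $m_\pm(z;y^*)$ for these $z$, and by analyticity for all $z\in\C_+$. These are the Weyl functions of $\varphi$, so $u(\cdot,0)=\varphi$ a.e.\ by (W3).
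\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
Let $u,\tilde u$ be the two solutions and $w=u-\tilde u$. Constants $c$ depend only on the bounds in \eqref{eqn:bounded}. From
\[
\partial_tw=-w'''+6|\tilde u|^2w'+6(|u|^2-|\tilde u|^2)u'
\]
we obtain
\[
\partial_t|w|^2=\partial_x\Big(\tfrac12(|w|^2)''-3\Re(\overline ww'')+6|\tilde u|^2|w|^2\Big)+e,
\]
where $e=-6(|\tilde u|^2)'|w|^2+12(|u|^2-|\tilde u|^2)\Re(\overline wu')$ satisfies $|e|\le c|w|^2$.

For $0<\varepsilon\le1$, let $\chi(x)=\sech(\varepsilon x)$ and $I(t)=\int\chi|w|^2\,dx$. Multiply the identity by $\chi$ and integrate by parts. The boundary terms vanish by \eqref{eqn:bounded}, so
\[
I(t)=\int_0^t\!\!\int_\R\Big(-\tfrac12\chi'''|w|^2+3\chi'\Re(\overline ww'')-6\chi'|\tilde u|^2|w|^2+\chi e\Big)\,dx\,ds.
\]
Since $|\chi'|+|\chi'''|\le c\varepsilon\chi$ and $w''$ is bounded, the integrand is at most
\[
c\chi(|w|^2+\varepsilon|w|)\le2c\chi(|w|^2+\varepsilon^2).
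\]
As $\int\chi\,dx=\pi/\varepsilon$, this gives $I(t)\le c\int_0^tI(s)\,ds+cT\varepsilon$. By Gronwall's inequality, $I(t)\le cTe^{cT}\varepsilon$. Letting $\varepsilon\downarrow0$ and using monotone convergence, we conclude that $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:BLY}, $\Lambda_\varphi$ is reflectionless on $\sE$. The terms of the series \eqref{eqn:craig2} are summable, hence square summable, and $C_j\ge1$. This gives \eqref{eqn:H1}. If $\kappa$ is the supremum in \eqref{eqn:craig1}, then
\[
\frac{C_j\gamma_j}{\eta_{jk}}\le\kappa\,\gamma_k^{-1/2}\gamma_j^{1/2}\qquad(j\ne k),
\]
and $\sum_j\gamma_j^{1/2}<\infty$ by \eqref{eqn:craig2}. This gives \eqref{eqn:H2}.

Theorem~\ref{thm:exist} now provides the solution $u$, and $u(\cdot,0)=\varphi$ everywhere because both functions are continuous. To write $\T^J$ as $\T^\infty\times\T$, single out one coordinate, and add dummy coordinates if $J$ is finite. By the Stone--Weierstrass theorem, $\cM$ is a uniform limit of trigonometric polynomials, so $u$ is uniformly almost periodic on $\R^2$. Finally, $u$ satisfies \eqref{eqn:bounded}, so uniqueness follows from Proposition~\ref{prop:unique}.
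\end{proof}

\appendix
\section{The Third Flow of the AKNS Hierarchy}\label{sec:AKNS}

\begin{proof}[Proof of Lemma~\ref{lem:mKdV}]
Write $K_n=\alpha_nK_0+S(w_n)$ with $\alpha_n\in\R$ and $w_n\in\C$. Then $\alpha_0=1$, $w_0=0$, $\alpha_1=0$ and $w_1=u$. We have $\det(\alpha K_0+S(w))=\alpha^2-|w|^2$, so $\det K=1$ gives
\[
\alpha_2=\tfrac12|u|^2,\qquad\alpha_3=\Re(\overline uw_2).
\]
By Lemma~\ref{lem:lax}, $K'=[zK_0+S(u),K]$. Now $[K_0,S(w)]=S(-2iw)$, and $[S(u),S(w)]$ is a multiple of $K_0$. The symmetric part of the coefficient of $z^{-n}$ therefore gives $w_{n+1}=\frac i2w_n'+\alpha_nu$. Successively,
\[
w_2=\tfrac i2u',\qquad w_3=-\tfrac14u''+\tfrac12|u|^2u,\qquad \alpha_3=\tfrac i4(\overline uu'-u\overline u'),\qquad
w_4=-\tfrac i8\big(u'''-6|u|^2u'\big).
\]
By Lemma~\ref{lem:lax} again, $\partial_tK=4[V_3,K]=4[K,z^3K-V_3]$. The coefficient of $z^{-1}$ reads $\partial_tK_1=4[K_0,K_4]$, that is,
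\[
\partial_tu=-8iw_4=-u'''+6|u|^2u'.
\]
These formulas also express $u',u'',u'''$ and $\partial_tu$ as polynomials in $w_1,\dots,w_4$ and their conjugates.
\end{proof}

\end{document}
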